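\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbf E}
\newcommand{\bp}{\mathbf P}
\newcommand{\1}{\mathbf 1}
\newcommand{\ep}{\varepsilon}
\newcommand{\cm}{\mathcal M}
\newcommand{\tm}{\widetilde{\mathcal M}}
\newcommand{\cf}{\mathcal F}
\newcommand{\step}[1]{\smallskip\noindent\textit{#1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title[Decaying Burgers turbulence]
{Decaying Burgers turbulence\\ and the permanence of large eddies}
\author{Claude}
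\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the energy spectrum of the inviscid Burgers equation started
from the gradient of a stationary Gaussian potential. For an initial
spectrum $|k|^n$ with $1<n<2$ on the line, we prove the prediction made in
1997 by Gurbatov, Simdyankin, Aurell, Frisch and T\'oth: the initial
spectrum survives only below an explicit switching wavenumber, and is
followed by a $k^2$ range and a $k^{-2}$ range. The result holds with exact
constants and extends to higher dimensions. We also give a condition for
Kida's law of energy decay, which is necessary and sufficient when the
spectral density is mildly regular at the origin.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this article is the inviscid Burgers equation
\begin{equation}\label{burgers}
\frac{\partial v}{\partial t}+(v\cdot\nabla)v=0,\qquad
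v(0,\cdot)=-\nabla\xi,\qquad t>0,\ x\in\R^d,
\end{equation}
where $\xi$ is a centered stationary Gaussian field with covariance
\[
K(x)=\E[\xi(x)\xi(0)]=\int_{\R^d}e^{ik\cdot x}S_0(k)\,dk,\qquad K(0)=1 .
\]
The solution is the one obtained by vanishing viscosity, namely
$v=-\nabla\psi$ with
\begin{equation}\label{hopf}
\psi(t,x)=\max_{y\in\R^d}\Big\{\xi(y)-\frac{|x-y|^2}{2t}\Big\}.
\end{equation}
If the stationary field $\psi(t,\cdot)$ has a spectral density $S_t$, then
$|k|^2S_t(k)$ is the energy spectrum of the flow. We address two questions:
how the energy is distributed among wavenumbers, and for which data it
decays according to Kida's law. Both answers involve the integral scale
\[
L=L(t)=t^{1/2}(d\log t)^{-1/4}.
\]

\smallskip\noindent\textbf{(1)}
The classical theory of decaying turbulence rests on the \emph{permanence of
large eddies}: the spectrum at small wavenumbers does not change in time.
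Together with self-similarity, this principle fixes the rate of decay
\cite[Section 7.7]{Fr}. Gurbatov, Simdyankin, Aurell, Frisch and T\'oth
\cite{GSAFT} found that this reasoning breaks down for \eqref{burgers}. For
$d=1$ and an initial energy spectrum proportional to $|k|^n$ near $0$, with
$1<n<2$, they predicted three ranges at large times:

\smallskip\noindent\textit{(i)} a frozen range $|k|^n$, below a wavenumber
$k_s$ of order $t^{-1/(4-2n)}$ up to logarithms;

\noindent\textit{(ii)} a range $k^2$ created by the nonlinearity, between
$k_s$ and $1/L$;

\noindent\textit{(iii)} a range $k^{-2}$ due to shocks, above $1/L$.

\smallskip\noindent
Their derivation uses a cumulant expansion and is supported by simulations
\cite{GSAFT,NGAS}. See \cite{BK} for a review, \cite{GMN} for the physics of
higher dimensions, and \cite{ET} for the same effect in a closure of the
Navier--Stokes equations.

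The closest rigorous result is due to Molchanov, Surgailis and Woyczy\'nski
\cite{MSW} (see also \cite{MSW2}). They proved that the rescaled velocity
converges in law to the Poissonian field introduced in \cite{Ki,GS}. Such a
theorem describes windows of size $L$. It does not reach the wavenumbers
$|k|\ll1/L$, where the first two ranges lie, and it does not show that $S_t$
exists. To our knowledge the prediction of \cite{GSAFT} has not been proved.

We prove it in Theorem \ref{thm:spectrum} and Corollary \ref{cor:three}. For
a class of data which contains all smoothly cut off power laws of finite
variance in dimensions $d\le4$, we show that
\begin{equation}\label{main}
S_t(k)=(1+o(1))\Big[S_0(k)+\frac{L^{d+4}}{t^2}F(Lk)\Big],\qquad t\to\infty,
\end{equation}
uniformly for $0<|k|\le N/L$, for every $N$. Here $F$ is an explicit positive
function which does not depend on the data. We also show that the $k^2$ term
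is present, with a strictly positive coefficient, at every time $t>0$.
Theorem \ref{thm:shocks} extends the third range to all scales below $L$, in
terms of the structure function.

The main point is to control correlations at distances much larger than $L$.
The first Wiener chaos of $\psi$ is explicit and carries the frozen range.
The remaining chaoses have a nonnegative covariance, because $\psi$ is a
convex function of $\xi$. This covariance is governed by second derivatives
with respect to $\xi$, which are concentrated on the shocks and admit no
pointwise bound. However, the total strength of the shocks in a ball is a
boundary term, and this gives an integrable bound after averaging in space.

\smallskip\noindent\textbf{(2)}
Kida \cite{Ki} discovered that the energy decays with a logarithmic
correction. In dimension $d$ his law reads
\begin{equation}\label{kida}
\E|v(t,0)|^2\sim\frac{dL^2}{t^2}=\frac{\sqrt d}{t\sqrt{\log t}},
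\qquad t\to\infty .
\end{equation}
The limit theorem of \cite{MSW} concerns smooth potentials which satisfy
Berman's condition $K(x)\log|x|\to0$. For \eqref{main} we need convergence of
moments, and in proving it we find the actual range of validity of
\eqref{kida}. Under a mild regularity assumption on $S_0$, Theorem
\ref{thm:kida} states that \eqref{kida} holds if and only if
\begin{equation}\label{K}
\lim_{k\to0}\ |k|^d\log(1/|k|)\,S_0(k)=0 .
\end{equation}
Thus Berman's condition is not necessary, while finite variance and mixing
are not sufficient.

\smallskip
Section \ref{sec:prelim} collects Gaussian tools and describes the limit
field. Section \ref{sec:extremes} gives a Poisson approximation for the
extremes of $\xi$, conditionally on its slow modes. Section \ref{sec:energy}
treats the decay of the energy, and Section \ref{sec:spectrum} the spectrum.

\section{Preliminaries}\label{sec:prelim}

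We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, where $p\ge2$ is
arbitrary unless specified, and $B(x,r)$ for closed balls. The standard normal
distribution function and density are $\Phi$ and $\varphi$. Constants $C,c>0$
may change between lines and do not depend on $t$.

\subsection{The potential and the solution}

Throughout the article we assume that, for some $\gamma\in(0,2)$,
\begin{equation}\label{H}
S_0(k)\le C|k|^{-d}(1+|k|)^{-\gamma}.
\end{equation}
The normalization $K(0)=1$ is harmless, since multiplying $\xi$ by $\sigma$
turns $\psi(t,x)$ into $\sigma\psi(\sigma t,x)$. By \eqref{H},
$\E|\xi(x)-\xi(y)|^2\le C|x-y|^\gamma$. Dudley's bound and Gaussian
concentration \cite{AT} then give, for $\rho\ge2$ and $0<q\le1/2$,
\begin{equation}\label{sup}
\Big\|\sup_{|y|\le \rho}|\xi(y)|\Big\|_p\le C_p\sqrt{\log \rho},\qquad
\Big\|\sup_{|y|\le \rho,\,|y-y'|\le q}|\xi(y)-\xi(y')|\Big\|_p
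\le C_pq^{\gamma/2}\sqrt{\log\frac \rho q}.
\end{equation}
The same bounds hold for every centered stationary Gaussian field whose
spectral density is at most $S_0$.

Hence the maximum in \eqref{hopf} is attained, and both $\psi(t,x)$ and the
maximizers have moments of all orders. The function $\psi(t,x)+|x|^2/2t$ is
convex in $x$. By stationarity it is almost surely differentiable at any given
point. The maximizer $Y(t,x)$ is then unique, and $v(t,x)=(x-Y(t,x))/t$.

For large $t$ we set $b=\sqrt{d\log t}$, so that
\[
t=bL^2,\qquad L^d=b^{-d/2}e^{b^2/2}.
\]
The rescaled potential and velocity are
\[
\Psi_t(x)=b\,\psi(t,Lx)=\max_z\Big\{b\,\xi(Lz)-\frac{|x-z|^2}2\Big\},\qquad
V_t(x)=-\nabla\Psi_t(x)=\frac tL\,v(t,Lx).
\]
With this notation \eqref{kida} means $\E|V_t(0)|^2\to d$. Using the maximizer
at $x$ as a competitor at $x+y$, we get
\begin{equation}\label{semiconvex}
\Psi_t(x+y)\ge\Psi_t(x)-y\cdot V_t(x)-|y|^2/2 .
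\end{equation}

\subsection{Elements of Gaussian analysis}

Let $(N_i)$ be a finite centered Gaussian vector whose coordinates have
variance $\sigma^2$ and correlations $r_{ij}$. Besides concentration and the
Sudakov--Fernique inequality \cite{AT}, we use three results.

\smallskip\noindent\textit{Isoperimetry} \cite{Bo}. If a set has probability
at least $1/2$, its closed $\lambda$-neighborhood for the Cameron--Martin norm
has probability at least $\Phi(\lambda)$. In particular,
$\bp(\max_iN_i\le m+u)\ge\Phi(u/\sigma)$ for $u\ge0$, where $m$ is the median
of the maximum.

\smallskip\noindent\textit{Ehrhard's inequality} \cite{Eh}. The function
$u\mapsto\Phi^{-1}(\bp(\max_iN_i\le u))$ is concave.

\smallskip\noindent\textit{Normal comparison} \cite[Theorem 2.1]{LS}. Divide
the indices into blocks. Let $(N_i')$ have the law of $(N_i)$ on each block,
with independent blocks. If $u_i\ge\sigma u>0$ for all $i$, then
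\begin{equation}\label{lishao}
\big|\bp(N_i\le u_i\ \forall i)-\bp(N_i'\le u_i\ \forall i)\big|
\le\sum|r_{ij}|\exp\Big(-\frac{u^2}{1+|r_{ij}|}\Big),
\end{equation}
where the sum runs over pairs of indices in different blocks.

\smallskip
We now identify the first Wiener chaos of $\psi$. Shift $\xi$ by a multiple
of $K(\cdot-y)$ and differentiate the Cameron--Martin formula. Since the
maximizer is unique, this gives $\E[\psi(t,x)\xi(y)]=\E K(Y(t,x)-y)$. Let
$\mu_t$ be the law of $tv(t,0)$ and $\widehat\mu_t$ its characteristic
function. The projection of $\psi(t,x)$ on the first chaos is therefore
\begin{equation}\label{first}
\psi_1(t,x)=\int\xi(x-u)\,\mu_t(du),\qquad
\text{with spectral density }|\widehat\mu_t(k)|^2S_0(k).
\end{equation}

\subsection{The limit field}

Let $\{(z_i,g_i)\}$ be a Poisson process on $\R^d\times\R$ with intensity
$(2\pi)^{-d/2}e^{-g}\,dz\,dg$. For a function $f$, put
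$\cm(f)=\sup_i\{g_i-f(z_i)\}$. Then
\begin{equation}\label{poisson}
\bp(\cm(f)\le0)=\exp\Big(-(2\pi)^{-d/2}\int e^{-f(z)}dz\Big).
\end{equation}
The limit field is $\Psi(x)=\cm(|x-\cdot|^2/2)$, and $V=-\nabla\Psi$. It is
stationary and isotropic, $\Psi(0)$ has the standard Gumbel law, and $V(0)$ is
standard normal. Define $R$ and $F$ by
\[
R(|x|)=\Cov(\Psi(x),\Psi(0)),\qquad
F(\kappa)=(2\pi)^{-d}\int e^{-i\kappa\cdot x}R(|x|)\,dx .
\]
For $d=1$ the formulas in the next lemma are classical \cite{Ki,GS,NGAS}.

\begin{lemma}\label{lem:limit}
The function $R$ is smooth on $[0,\infty)$, it decreases rapidly together with
its derivatives, and
\begin{equation}\label{Rprime}
R'(a)=-2a\int_0^\infty
\frac{\varphi(w+a/2)\,dw}{\Phi(a/2+w)+e^{-aw}\Phi(a/2-w)}
=-a+\frac{a^2}{\sqrt\pi}+O(a^3).
\end{equation}
The function $F$ is continuous and strictly positive. As $|\kappa|\to\infty$,
\[
F(\kappa)\sim c_d|\kappa|^{-d-3},\qquad
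c_d=2\pi^{-1-d/2}\,\Gamma\Big(\frac{d+3}2\Big).
\]
\end{lemma}

\begin{proof}
Let $a=|x|>0$. By \eqref{poisson},
$\bp(\Psi(0)\le u,\Psi(x)\le u+s)=\exp(-e^{-u}I_a(s))$, where
$I_a(s)=\Phi(a/2+s/a)+e^{-s}\Phi(a/2-s/a)$. Hoeffding's covariance formula and
the symmetry $I_a(-s)=e^sI_a(s)$ give
\[
R(a)=2\int_0^\infty\log\frac{1+e^{-s}}{I_a(s)}\,ds .
\]
Since $\partial_aI_a(s)=\varphi(a/2+s/a)$, the substitution $s=aw$ gives the
integral in \eqref{Rprime}. Its denominator lies in $[1,2]$ and has
polynomially bounded derivatives in $a$. As $R(\infty)=0$, smoothness and
decay follow. The denominator equals $1+a(\varphi(w)-w\Phi(-w))+O(a^2)$, and
an integration by parts gives the stated expansion.

The leading nonsmooth term of $R(|x|)$ at the origin is thus
$|x|^3/(3\sqrt\pi)$. Away from $0$, the Fourier transform of $|x|^3$ is
$6\cdot2^d\pi^{(d-1)/2}\Gamma(\frac{d+3}2)|\kappa|^{-d-3}$. This gives the
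behavior of $F$ at infinity.

Adding a point $(z,g)$ increases $\Psi(x)$ on average by $h_g(x-z)$, where
$h_g(x)=\E(g-|x|^2/2-\Psi(0))_+$. Projecting on the first Poisson chaos
\cite[Chapter 18]{LP}, we obtain
\[
F(\kappa)\ge(2\pi)^{-3d/2}\int_\R|\widehat h_g(\kappa)|^2e^{-g}\,dg
\]
for almost every $\kappa$, hence for every $\kappa$ by Fatou's lemma. The
right side cannot vanish, because $\int h_g(x)e^{-g}dg=e^{-|x|^2/2}$ has a
positive Fourier transform.
\end{proof}

\section{Extremes of the potential at the integral scale}\label{sec:extremes}

In this section and the next one $t$ is large, and $\ep$ stands for a
deterministic positive quantity which tends to $0$ as $t\to\infty$. The present
section uses only \eqref{H}. We condition on the slow modes of $\xi$, as in the
theory of strongly dependent Gaussian extremes \cite{MY}.

\subsection{Separation of scales}

Write $\xi=\eta+\zeta$, where $\eta$ and $\zeta$ are the independent fields
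formed by the frequencies $|k|>L^{-1/2}$ and $|k|\le L^{-1/2}$ respectively.
Then $\varsigma^2=\Var\zeta(0)$ tends to $0$, and the covariance $K_\eta$ of
$\eta$ satisfies $|K_\eta-K|\le\varsigma^2$. Moreover $K$ vanishes at infinity.
On a sufficiently sparse sublattice of $\Z^d$, the correlations of $\eta$ are
therefore as small as we wish. By the Sudakov--Fernique inequality we can
choose $\delta=\delta(t)\to0$ such that
\begin{equation}\label{delta}
\delta\ge b^{-1/4}+\varsigma^{1/2},\qquad
\E\max\{\eta(y):y\in\Z^d,\ |y|\le L/2\}\ge(1-\delta/8)b .
\end{equation}

Fix the block length $\ell=\lceil e^{2\delta b^2}\rceil=L^{o(1)}$ and the mesh
$q=1/\lceil b^{8/\gamma}\rceil$. For $j\in\Z^d$ set
\[
Q_j=\ell j+[0,\ell)^d,\qquad h=\ell/L,\qquad z_j=hj,\qquad
J=\{j:|z_j|\le b^2\},
\]
and
\[
M_j=b\max\{\eta(y):y\in Q_j\cap q\Z^d\},\qquad X(z)=b\,\zeta(Lz).
\]
For $f:\R^d\to(-\infty,\infty]$ we define
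\[
\cm_t(f)=\sup_z\{b\,\xi(Lz)-f(z)\},\qquad
\tm_t(f)=\max_{j\in J}\{M_j+X(z_j)-f(z_j)\}.
\]
Let $\cf$ be the class of finite minima of paraboloids $s+\lambda|z-x|^2$ with
$\lambda>0$. Note that $\Psi_t(x)=\cm_t(|x-\cdot|^2/2)$.

\begin{lemma}\label{lem:blocks}
As $t\to\infty$,
\begin{equation}\label{blocks}
\Big\|\max_{j\in J}\big|M_j+X(z_j)-b\sup_{Q_j}\xi\big|\Big\|_p\to0 .
\end{equation}
For $f\in\cf$ we have $\|\cm_t(f)-\tm_t(f)\|_p\to0$ and
$\|\cm_t(f)\|_p\le Cb^2$.
\end{lemma}

\begin{proof}
Apply \eqref{sup} to $\eta$ and to the components of $L^{1/2}\nabla\zeta$. The
norm in \eqref{blocks} is then at most $C_pb^2(q^{\gamma/2}+\ell L^{-1/2})$,
which tends to $0$.

Choose $\lambda>0$ with $f(z)\ge2\lambda|z|^2-C$, and put
$\Xi=\sup_z\{b|\xi(Lz)|-\lambda|z|^2\}$. By \eqref{sup},
$\|\Xi\|_p\le C_pb^2$. We have $|\cm_t(f)|\le\Xi+C$, and every maximizer
satisfies $\lambda|z|^2\le2\Xi+C$. So the maximizers lie in $B(0,b^2/2)$, except
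on an event whose probability decays faster than any power of $b$. Finally, $f$
oscillates by at most $Cb^2h$ on $Q_j/L$ for $j\in J$. The claim now follows
from \eqref{blocks} and H\"older's inequality.
\end{proof}

\subsection{Conditional Poisson approximation}

\begin{proposition}\label{prop:poisson}
There is a continuous decreasing function $G=G_t:\R\to(0,\infty)$ with
\begin{equation}\label{G}
e^{-r-\ep|r|}\le\frac{G(s+r)}{G(s)}\le e^{-r+\ep|r|},\qquad r,s\in\R,
\end{equation}
and an event $\Omega_t\in\sigma(\zeta)$ with $\bp(\Omega_t^c)\le e^{-b}$, such
that the following holds on $\Omega_t$. For every $f$ with
$\sup_{B(0,1)}f\le\inf f+b<\infty$,
\begin{equation}\label{approx}
\Big|\bp\big(\tm_t(f)\le0\,\big|\,\zeta\big)
-\exp\Big(-\sum_{j\in J}G\big(f(z_j)-X(z_j)\big)\Big)\Big|\le Ce^{-b},
\end{equation}
where $G(\infty)=0$. The function $f$ may depend on $\zeta$.
\end{proposition}

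\begin{proof}
\step{Step 1: One block.}
The variable $M_0/b$ is the maximum of $n=(\ell/q)^d=e^{o(b^2)}$ Gaussian
variables of variance $\sigma^2=1-\varsigma^2$. Its median $m$ is therefore
$o(b)$. The function $\chi(u)=\Phi^{-1}(\bp(M_0\le bu))$ is concave and vanishes
at $m$. For $u>m$, isoperimetry and comparison with a single coordinate give
$(u-m)/\sigma\le\chi(u)\le u/\sigma$. By concavity,
\[
1/\sigma\le\chi'(u)\le\chi(u)/(u-m)\qquad\text{for almost every }u>m .
\]
Thus $\chi=(1+o(1))b$ and $\chi'=1+o(1)$ on $[(1-\delta)b,(1+\delta)b]$.

Put $T(s)=-\log\bp(M_0\le s)=-\log\Phi(\chi(s/b))$. It follows that
$(\log T)'=-1+o(1)$ uniformly on $[(1-\delta)b^2,(1+\delta)b^2]$. We let $G=T$
on this interval, and extend it continuously with $(\log G)'=-1$. Then
\eqref{G} holds.

\step{Step 2: Decoupling of the blocks.}
We claim that, whenever $s_j\ge(1-\delta)b^2$ for all $j\in J$,
\begin{equation}\label{decouple}
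\Big|\bp(M_j\le s_j\ \forall j\in J)-\exp\Big(-\sum_{j\in J}G(s_j)\Big)\Big|
\le e^{-b}.
\end{equation}
We apply \eqref{lishao} with $u=(1-\delta)b$. The number of grid points is
$\mathcal N=n|J|\le b^Ce^{b^2/2}$. Fix $D$ such that
$|K_\eta(y)|\le\sigma^2/10$ for $|y|\ge D$ and all large $t$.

There are at most $b^Ce^{b^2/2}/\ell$ pairs of points at distance less than $D$
in different blocks. Each contributes at most $e^{-(1-\delta)^2b^2/2}$, for a
total of at most $b^Ce^{-\delta b^2}$.

For the other pairs, periodize the spectral density of $\eta$ over
$(2\pi/q)\Z^d$. The result has mass at most $1$ on a period, and is bounded by
$CL^{d/2}$ owing to \eqref{H}. Parseval's identity gives
$\sum_{y\in q\Z^d}K_\eta(y)^2\le b^Ce^{b^2/4}$. By the Cauchy--Schwarz
inequality, these pairs contribute at most
\[
\mathcal N^{3/2}\,b^Ce^{b^2/8}\,e^{-\frac{10}{11}(1-\delta)^2b^2}
\le e^{-cb^2},
\]
because $7/8<10/11$.

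For independent blocks the probability equals $\exp(-\sum_jT(s_j))$. If
$s_j>(1+\delta)b^2$, both $T(s_j)$ and $G(s_j)$ are at most
$2ne^{-(1+\delta)^2b^2/2}$. Replacing $T$ by $G$ thus costs at most
$b^Ce^{-\delta b^2}$. Since $\delta\ge b^{-1/4}$, we obtain \eqref{decouple}.

\step{Step 3: Conclusion.}
Let $\Omega_t=\{\max_{j\in J}|X(z_j)|\le\delta b^2/8\}$. As
$\delta^2\ge\varsigma$, a union bound gives $\bp(\Omega_t^c)\le e^{-b}$. If
$\inf f\ge(1-7\delta/8)b^2$, then \eqref{approx} is \eqref{decouple} with
$s_j=f(z_j)-X(z_j)$.

Otherwise, add a positive constant to $f$ so that
$\inf f=(1-7\delta/8)b^2$. This increases both terms in \eqref{approx}. After
this change $s_j\le(1-\delta/2)b^2$ whenever $|z_j|\le1$, and the corresponding
blocks cover $B(0,L/2)$. By \eqref{delta} and concentration, the first term is
at most $e^{-c\delta^2b^2}\le e^{-b}$. By the previous case, the second is at
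most $2e^{-b}$. The original terms are smaller still.
\end{proof}

\section{Decay of the energy}\label{sec:energy}

\begin{theorem}\label{thm:kida}
Assume \eqref{H}.

\noindent\emph{(i)} If \eqref{K} holds, the finite-dimensional distributions of
$V_t$ converge to those of $V$, together with all their moments. In particular
Kida's law \eqref{kida} holds.

\noindent\emph{(ii)} If \eqref{kida} holds, then
\begin{equation}\label{Kav}
\int_{|k|\le r}|k|^2S_0(k)\,dk=o\Big(\frac{r^2}{\log(1/r)}\Big),\qquad r\to0 .
\end{equation}

\noindent\emph{(iii)} Suppose that $S_0(k)\le CS_0(k')$ whenever $|k|$ is small
and $|k|/2\le|k'|\le|k|$. Then \eqref{kida} is equivalent to \eqref{K}.
\end{theorem}

Item (iii) follows from the first two, since under its assumption the integral
in \eqref{Kav} is at least $cr^{d+2}S_0(k)$ for $|k|=r$.

\begin{remark}
(i) If $S_0(k)\asymp|k|^{-d}(\log1/|k|)^{-\beta}$ near $0$, Kida's law holds for
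every $\beta>1$, that is, whenever the variance is finite. For such spectra
Berman's condition requires $\beta>2$.

\noindent(ii) Let $S_0$ be a multiple of
$\sum_{m\ge1}m^{-2}e^{dm^2}\1_{\{|k|\le e^{-m^2}\}}$. The potential is smooth,
isotropic and mixing, and has finite variance. Condition \eqref{Kav} fails
along $r=e^{-m^2}$, and so Kida's law fails.
\end{remark}

\subsection{Sufficiency}

Split $X=X^0+X^1$, where $X^0$ contains the frequencies $|\kappa|\le1$ of $X$.
We also set $\Psi_t^*=\max_{|z|\le2}\{b\,\xi(Lz)-|z|^2/2\}$.

\begin{proposition}\label{prop:conv}
Assume \eqref{H} and \eqref{K}. There are constants $a_t$ such that
$A_t=a_t+X^0(0)$ has the following properties.

\noindent\emph{(i)} The finite-dimensional distributions of
$(\cm_t(f)-A_t)_{f\in\cf}$ converge to those of $(\cm(f))_{f\in\cf}$.

\noindent\emph{(ii)} For every $x$, the variables $\Psi_t(x)-A_t$ and
$\Psi_t^*-A_t$ are bounded in every $L^p(\Omega)$ as $t\to\infty$.
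\end{proposition}

\begin{proof}
\step{Step 1: The slow modes.}
The field $X$ has spectral density
$b^2L^{-d}S_0(\kappa/L)\1_{\{|\kappa|\le L^{1/2}\}}$. By \eqref{K} it is at most
$\ep|\kappa|^{-d}$. Hence the first and second derivatives of $X^0$ have
variance at most $C\ep$, and
\[
W=\sup_z\frac{|X^0(z)-X^0(0)|}{(1+|z|)^{3/2}}\longrightarrow0
\qquad\text{in every }L^p(\Omega).
\]
Let $K_1$ be the covariance of $X^1$. Its spectrum lies in $[-\pi/h,\pi/h]^d$.
For integers $n\ge2$, the Hausdorff--Young inequality for Fourier series gives
\[
\Big(h^d\sum_{j\in\Z^d}|K_1(z_j)|^n\Big)^{1/n}
\le C\ep\Big(\int_{|\kappa|>1}|\kappa|^{-dn/(n-1)}d\kappa\Big)^{1-1/n}
\le Cn\ep .
\]
Summing the exponential series, we get
\begin{equation}\label{trudinger}
h^d\sum_{j\in\Z^d}\big(e^{4|K_1(z_j)|}-1\big)^2\le C\ep^2 .
\end{equation}

\step{Step 2: Convergence in law.}
Define $a_t$ by $\E\,G(a_t-X^1(0))=(2\pi)^{-d/2}h^d$, and set
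\[
w_j=G(a_t-X^1(z_j)),\qquad \omega=\sum_{j\in J}w_j\delta_{z_j}.
\]
We study $\omega$ by the second moment method used for multiplicative chaos
\cite{Ka}. By \eqref{G}, $|G'|\le2G$. Consider $\E[w_iw_j]$ as a function of the
covariance of the two underlying Gaussian variables. By Gaussian integration by
parts, its logarithmic derivative is bounded by $4$. Therefore
\begin{equation}\label{covw}
|\Cov(w_i,w_j)|\le h^{2d}\big(e^{4|K_1(z_i-z_j)|}-1\big).
\end{equation}
Together with \eqref{trudinger} and the Cauchy--Schwarz inequality, this shows
that $\omega(\phi)\to(2\pi)^{-d/2}\int\phi$ in $L^2(\Omega)$, whenever $\phi$ is
continuous with Gaussian decay or is the indicator of a ball.

Let $f\in\cf$ and $r=f-X^0+X^0(0)$. By \eqref{G},
\begin{equation}\label{sandwich}
\omega(e^{-r-\ep|r|})\le\sum_{j\in J}G\big(A_t+f(z_j)-X(z_j)\big)
\le\omega(e^{-r+\ep|r|}).
\end{equation}
For any $\theta>0$, the bound $|r-f|+\ep|r|\le\theta(1+|z|^2)$ holds for all $z$
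with probability tending to one. So the sum in \eqref{sandwich} converges in
probability to $(2\pi)^{-d/2}\int e^{-f}$. By \eqref{approx} and
\eqref{poisson}, $\bp(\tm_t(f)\le A_t)\to\bp(\cm(f)\le0)$. The class $\cf$ is
stable under minima and addition of constants. Item (i) therefore follows from
Lemma \ref{lem:blocks}.

\step{Step 3: Lower tail of $\omega$.}
Write $B=B(0,1)$. We adapt an isoperimetric argument of Talagrand
\cite[Section 2.2]{Ta}. For a small constant $c_0>0$, consider the event
\[
\omega(B)\ge c_0,\qquad \sum_{z_i,z_j\in B}w_iw_j|K_1(z_i-z_j)|\le1 .
\]
By \eqref{trudinger} and \eqref{covw}, the double sum has mean at most $C\ep$.
So the event has probability at least $1/2$.

Start from a configuration in this event, and shift $(X^1(z_j))_{z_j\in B}$ by a
vector $(u_j)$ of Cameron--Martin norm at most $\lambda$. The second condition
gives $\sum_jw_j|u_j|\le\lambda$. By \eqref{G} and Jensen's inequality, the new
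value of $\omega(B)$ is at least
$\sum_jw_je^{-2|u_j|}\ge c_0e^{-2\lambda/c_0}$. Isoperimetry yields
\[
\bp\big(\omega(B)<c_0e^{-2\lambda/c_0}\big)\le\Phi(-\lambda).
\]
Since $\omega(e^{-|z|^2/8})$ has bounded mean, we conclude that
\[
\Theta=1+W^4+\log_+\omega(e^{-|z|^2/8})+\log_+\frac1{\omega(B)}
\]
is bounded in every $L^p(\Omega)$.

\step{Step 4: Moments.}
Let $f_0(z)=|z|^2/2$, and let $f_1$ be $0$ on $B$ and $+\infty$ elsewhere.
Young's inequality gives $|X^0(z)-X^0(0)|\le|z|^2/4+C(1+W^4)$. For $s\ge0$,
\eqref{G} and \eqref{approx} then imply that, on $\Omega_t$,
\begin{align*}
\bp\big(\tm_t(f_0)>A_t+s\,\big|\,\zeta\big)&\le e^{C\Theta-s/2}+Ce^{-b},\\
\bp\big(\tm_t(f_1)\le A_t-s\,\big|\,\zeta\big)
&\le\exp(-e^{s/2-C\Theta})+Ce^{-b}.
\end{align*}
As $\tm_t(f_1)\le\tm_t(f_0)+1/2$, we get for $i=0,1$
\[
\bp\big(|\tm_t(f_i)-A_t|>s\big)\le C_ps^{-p}+Ce^{-b}.
\]
For $s\le b^3$ the last term is at most $C_ps^{-p}$. For $s>b^3$ we use Markov's
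inequality and the crude bound $\|\tm_t(f_i)-A_t\|_p\le C_pb^2$. This bound holds
because $\tm_t(f_i)$ and $X^0(0)$ have norms $O(b^2)$, which forces
$a_t=O(b^2)$ by item (i). Hence $\tm_t(f_i)-A_t$ is bounded in every
$L^p(\Omega)$.

By Lemma \ref{lem:blocks}, up to errors which vanish in $L^p(\Omega)$,
\[
\tm_t(f_1)-2\le\Psi_t^*\le\Psi_t(0)\le\tm_t(f_0).
\]
This proves (ii) for $\Psi_t^*$ and $x=0$. For other $x$, use stationarity and
the bound on $X^0(x)-X^0(0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kida} (i)]
Let $e$ be a unit vector. With $y=\pm\theta e$, inequality \eqref{semiconvex}
traps $e\cdot V_t(x)$ between two difference quotients of $-\Psi_t$, up to
$\theta/2$. Taking $\theta=1$, Proposition \ref{prop:conv} shows that $V_t(x)$
is bounded in every $L^p(\Omega)$. The field $\Psi$ is almost surely
differentiable at any given point. Letting $t\to\infty$ and then $\theta\to0$,
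we obtain the convergence in law.
\end{proof}

\subsection{Necessity}

The idea is that the fast modes alone already produce the energy in
\eqref{kida}. Nothing is then left for the slow modes.

\begin{proof}[Proof of Theorem \ref{thm:kida} (ii)]
Let $e$ range over the canonical basis. From any sequence $t\to\infty$, extract a
subsequence along which $\E(e\cdot V_t(0))^2\to\kappa_e$. Then
$\sum_e\kappa_e=d$. By stationarity, the quotients
$(\Psi_t(x+\theta e)-\Psi_t(x))/\theta$ are centered, with second moment at most
$\kappa_e+o(1)$.

\step{Step 1: A mixed Poisson limit.}
Let $A_t'$ be the $\zeta$-measurable variable for which
\[
\nu_t=\sum_{j\in J}G\big(A_t'+|z_j|^2/2-X(z_j)\big)\,\delta_{z_j}
\]
is a probability measure. Given finitely many $(x_i,s_i)$, put
\[
f(z)=\min_i\{s_i+|x_i-z|^2/2\},\qquad
r(z)=f(z)-|z|^2/2=\min_i\{s_i+|x_i|^2/2-x_i\cdot z\}.
\]
By Proposition \ref{prop:poisson}, on $\Omega_t$ and up to errors $Ce^{-b}$,
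\begin{equation}\label{mixed}
\exp\big(-\nu_t(e^{-r+\ep|r|})\big)\le\bp\big(\tm_t(f)\le A_t'\,\big|\,\zeta\big)
\le\exp\big(-\nu_t(e^{-r-\ep|r|})\big).
\end{equation}
By Lemma \ref{lem:blocks}, $\Psi_t(0)-A_t'$ is thus asymptotically standard
Gumbel, even conditionally on $\zeta$. It follows that $\Psi_t(x)-A_t'$ is tight
for every $x$.

For a single pair $(x,s)$ with $s\ge0$, we have
$e^{-r-\ep|r|}\ge e^{-2s-|x|^2}e^{x\cdot z/2}$ on $\{x\cdot z\ge0\}$. The upper
bound in \eqref{mixed} therefore forces $\nu_t(e^{x\cdot z/2})$ to be tight for
every $x$. Along a further subsequence, $\nu_t$ converges in law to a random
probability measure $\nu$ with finite exponential moments, and
$\nu_t(e^{-r\pm\ep|r|})$ converges in law to $\nu(e^{-r})$. So the
finite-dimensional distributions of $\Psi_t-A_t'$ converge to those of
\[
\Psi^\nu(x)=\max_i\{g_i+x\cdot z_i\}-|x|^2/2 ,
\]
where, given $\nu$, the points $(z_i,g_i)$ form a Poisson process with intensity
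$\nu(dz)e^{-g}dg$.

\step{Step 2: Identification of $\nu$ along the axes.}
Put $\lambda_e(s)=\log\nu(e^{sz\cdot e})-s^2/2$. Given $\nu$, the maximizer at
$x=se$ has law proportional to $e^{sz\cdot e}\nu(dz)$. Hence
$\partial_e\Psi^\nu(se)$ has conditional mean $\lambda_e'(s)$ and conditional
variance $1+\lambda_e''(s)$.

The bounds on difference quotients pass to $\Psi^\nu$, and then to its
derivative, by Fatou's lemma and uniform integrability. Thus
\[
\E\lambda_e'(s)=0,\qquad
\E\big[\lambda_e'(s)^2+1+\lambda_e''(s)\big]\le\kappa_e .
\]
Integrating over $s\in[0,1]$ gives
$\E\int_0^1\lambda_e'(s)^2ds\le\kappa_e-1$. The right sides add up to zero, so
$\lambda_e(1)=0$ almost surely. By \eqref{mixed}, the conditional law of
$\Psi_t(e)-A_t'$ given $\zeta$ also converges, in probability, to the standard
Gumbel law.

\step{Step 3: The first chaos.}
Let $\Delta=\Psi_t(e)-\Psi_t(0)$. Truncate $\Psi_t(e)-A_t'$ and $\Psi_t(0)-A_t'$
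at levels $\pm N$. The conditional means of the truncated variables have the
same limit. The truncation changes their difference by at most $|\Delta|$, and
only on an event whose probability is uniformly small for large $N$. As $\Delta$
is bounded in $L^2(\Omega)$, it follows that $\E[\Delta\,|\,\zeta]\to0$ in
$L^1(\Omega)$, hence in $L^{3/2}(\Omega)$.

By H\"older's inequality, the projection of $\Delta$ on the Gaussian space of
$\zeta$ tends to $0$ in $L^2(\Omega)$. According to \eqref{first}, this means
that
\[
b^2\int_{|k|\le L^{-1/2}}|e^{iLk\cdot e}-1|^2\,|\widehat\mu_t(k)|^2S_0(k)\,dk
\longrightarrow0 .
\]
If $c$ is small and $|k|\le c/L$, then
$|\widehat\mu_t(k)-1|\le L|k|\,\E|V_t(0)|\le1/2$ and
$\sum_e|e^{iLk\cdot e}-1|^2\ge L^2|k|^2/2$. Hence
$b^2L^2\int_{|k|\le c/L}|k|^2S_0\,dk\to0$. The initial sequence was arbitrary and
$b^2\sim2d\log L$, so this is \eqref{Kav}.
\end{proof}

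\section{The energy spectrum}\label{sec:spectrum}

We now add to \eqref{H} the following assumption. For some
$\alpha>\max(0,\frac d2-2)$, the covariance $K$ is of class $C^2$ on $\{|x|>1\}$
and
\begin{equation}\label{P}
S_0(k)\le C|k|^{\alpha-d}\quad(|k|\le1),\qquad
|K(x)|+|x|^2|\nabla^2K(x)|\le C|x|^{-\alpha}\quad(|x|>1).
\end{equation}
Every $\alpha>0$ is allowed when $d\le4$. Note that \eqref{P} implies \eqref{K}.

\subsection{Estimates on the higher chaoses}

For square integrable functionals $U,U'$ of $\xi$, let $[U,U']$ be the covariance
of their projections on the chaoses of order at least two. Put
\[
R_t(x)=[\psi(t,x),\psi(t,0)].
\]
This function is continuous and positive definite, and the covariance of
$\psi(t,\cdot)$ is the sum of $R_t$ and the covariance of $\psi_1(t,\cdot)$. For
a closed set $D$, let $\psi^D(x)$ be the maximum in \eqref{hopf} restricted to
$y\in D$. The first item below is a case of Hu's inequality for convex functions
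\cite{Hu}.

\begin{lemma}\label{lem:convex}
\emph{(i)} We have $R_t\ge0$.

\noindent\emph{(ii)} Let $D,D'$ be balls of radius $2r$ with
$D-D'\subset\{|x|>1\}$, and let $Q,Q'$ be the balls of radius $r$ with the same
centers. Then
\[
\int_Q\int_{Q'}[\psi^D(x),\psi^{D'}(x')]\,dx'dx
\le Ct^2r^{2d}\sup_{D-D'}|\nabla^2K|^2 .
\]
\end{lemma}

\begin{proof}
Let $\beta>0$, and let $E$ be a finite subset of $D$. Put
\[
U_x=\frac1\beta\log\sum_{y\in E}e^{\beta(\xi(y)-|x-y|^2/2t)},\qquad
p_x(y)=e^{\beta(\xi(y)-|x-y|^2/2t-U_x)} .
\]
Define $U'_{x'}$ and $p'_{x'}$ in the same way from a finite subset of $D'$. The
Hessian of $U_x$ with respect to $(\xi(y))_{y\in E}$ is
\[
\frac\beta2\sum_{y,y'}p_x(y)p_x(y')\,(\delta_y-\delta_{y'})^{\otimes2}.
\]
We use Gaussian interpolation, as in \cite{HPS,Hu}. Let
$\xi^s=s\xi+\sqrt{1-s^2}\,\xi'$, where $\xi'$ is an independent copy of $\xi$,
and let $u(s)=\E[U_x(\xi)U'_{x'}(\xi^s)]$. The $n$th chaos contributes to $u(s)$
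with the factor $s^n$. Therefore
\[
[U_x,U'_{x'}]=u(1)-u(0)-u'(0)=\int_0^1(1-s)u''(s)\,ds .
\]
Two Gaussian integrations by parts give
\begin{multline*}
u''(s)=\frac{\beta^2}4\,\E\sum_{y,y',z,z'}p_x(y)p_x(y')\,p'_{x'}(z)p'_{x'}(z')\\
\times\big(K(y-z)-K(y'-z)-K(y-z')+K(y'-z')\big)^2,
\end{multline*}
where $p_x$ is evaluated at $\xi$ and $p'_{x'}$ at $\xi^s$. In particular
$[U_x,U'_{x'}]\ge0$.

In the situation of (ii), the double increment of $K$ is at most
$|y-y'||z-z'|\sup_{D-D'}|\nabla^2K|$ in absolute value. Let
$\bar y(x)=\sum_yy\,p_x(y)$. Differentiating in $x$, we find
\[
\frac\beta2\sum_{y,y'}p_x(y)p_x(y')|y-y'|^2=t\operatorname{div}\bar y(x).
\]
Since $\bar y(x)\in D$, the divergence theorem bounds the integral of this
expression over $Q$ by $Ctr^d$, for every realization and every $\beta$. The same
holds for $p'$ on $Q'$. This proves the bound in (ii) for $U$ and $U'$.

Finally, let $\beta\to\infty$, and then let the finite sets increase to dense
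subsets of $D$ and $D'$. The functionals converge in $L^2(\Omega)$, with norms
locally bounded in $x$ and $x'$. This gives (ii), and (i) when $D=D'=\R^d$.
\end{proof}

\begin{proposition}\label{prop:tail}
Set $\sigma_t^2=\Var\psi(t,0)$ and
$\tau_t(r)=\|\psi(t,0)-\psi^{B(0,r)}(0)\|_2$. For all $t>0$ and $\rho\ge4$,
\begin{equation}\label{tail}
\int_{\rho\le|x|\le2\rho}R_t(x)\,dx
\le C\rho^d\Big(t^2\rho^{-4-2\alpha}+\sigma_t\tau_t(\rho/8)+\tau_t(\rho/8)^2\Big).
\end{equation}
\end{proposition}

\begin{proof}
Let $r=\rho/8$ and $\rho\le|x_0|\le2\rho$. Apply Lemma \ref{lem:convex} with
$D=B(x_0,2r)$ and $D'=B(0,2r)$. By \eqref{P},
$|\nabla^2K|\le C\rho^{-2-\alpha}$ on $D-D'$. For $x\in Q$ we have
$B(x,r)\subset D$, so $\|\psi(t,x)-\psi^D(x)\|_2\le\tau_t(r)$, and likewise on
$Q'$. Hence
\[
\int_Q\int_{Q'}R_t(x-x')\,dx'dx
\le Cr^{2d}\big(t^2\rho^{-4-2\alpha}+\sigma_t\tau_t(r)+\tau_t(r)^2\big).
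\]
Because $R_t\ge0$, the left side is at least $cr^d\int_{B(x_0,r)}R_t$. A bounded
number of such balls covers the annulus.
\end{proof}

\subsection{The three ranges}

\begin{theorem}\label{thm:spectrum}
Assume \eqref{H} and \eqref{P}.

\noindent\emph{(i)} For every $t>0$, the field $\psi(t,\cdot)$ has the spectral
density
\[
S_t(k)=|\widehat\mu_t(k)|^2S_0(k)+\Lambda_t(k),
\]
where $\Lambda_t$ is continuous, $0\le\Lambda_t(k)\le\Lambda_t(0)$, and
$\Lambda_t(0)>0$.

\noindent\emph{(ii)} As $t\to\infty$,
\[
\sup_{k\in\R^d}\Big|\frac{t^2}{L^{d+4}}\Lambda_t(k)-F(Lk)\Big|\longrightarrow0 .
\]

\noindent\emph{(iii)} For every $N$, relation \eqref{main} holds uniformly for
$0<|k|\le N/L$.
\end{theorem}

\begin{proof}
\step{Step 1: Fixed time.}
We have $\tau_t(r)\le\|\psi(t,0)-\xi(0)\|_4\,\bp(|Y(t,0)|>r)^{1/4}$, which decays
faster than any power of $r$. Sum \eqref{tail} over dyadic $\rho$. Since
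$d<4+2\alpha$, the function $R_t$ is integrable. Put
\[
\Lambda_t(k)=(2\pi)^{-d}\int e^{-ik\cdot x}R_t(x)\,dx .
\]
As $R_t$ is nonnegative and positive definite, item (i) follows from
\eqref{first} once we know that $R_t(0)>0$.

If $R_t(0)=0$, then $\psi(t,0)$ is a constant plus an element of the first chaos.
The sum of its values at $\xi$ and at $-\xi$ is then almost surely constant. But
this sum is at least $\xi(0)-\xi(y)-|y|^2/2t$, which is a nondegenerate Gaussian
variable for $y\ne0$. This is a contradiction.

\step{Step 2: Distances of order $L$.}
By \eqref{P}, $\Var X^0(0)\le Cb^2L^{-\alpha}\to0$. So $A_t$ may be replaced by
the constant $a_t$ in Proposition \ref{prop:conv}. It follows that
$\sigma_t\le C/b$ and that $\Cov(\Psi_t(x),\Psi_t(0))\to R(|x|)$ for every $x$.

We check that the first chaos does not contribute to this limit. By
\eqref{first}, $\Var\psi_1(t,0)=\E K(Y-Y')$, where $Y,Y'$ are independent copies
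of $Y(t,0)$. Using \eqref{P} and stationarity, and setting
$B=B(0,b^{3/\alpha})$, we get
\begin{align*}
\E K(Y-Y')&\le Cb^{-3}+\sup_y\bp(Y\in y+B)\\
&\le Cb^{-3}+\bp\big(\psi(t,0)\le b/2\big)+\bp\big(\max_B\xi\ge b/2\big).
\end{align*}
By \eqref{delta} and Jensen's inequality, $\E\psi(t,0)\ge(1-o(1))b$. By
\eqref{sup}, $\E\max_B\xi\le C\sqrt{\log b}$. Concentration bounds both
probabilities by $e^{-cb^2}$. Hence $b^2\Var\psi_1(t,0)\to0$, and
\begin{equation}\label{pointwise}
b^2R_t(Lx)\longrightarrow R(|x|),\qquad 0\le b^2R_t(Lx)\le C .
\end{equation}

\step{Step 3: Distances much larger than $L$.}
For $r\ge2L$, Proposition \ref{prop:conv} and Theorem \ref{thm:kida} give
\[
\tau_t(r)\le b^{-1}\|\Psi_t(0)-\Psi_t^*\|_4\,\bp(|V_t(0)|>r/L)^{1/4}
\le Cb^{-1}(L/r)^{d+1}.
\]
Sum \eqref{tail} over $\rho=2^mNL$, $m\ge0$, with $N\ge16$. Since $t^2=b^2L^4$,
we obtain
\[
\int_{|x|>N}b^2R_t(Lx)\,dx\le C\big(b^4L^{-2\alpha}+N^{-1}\big).
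\]
So the convergence in \eqref{pointwise} holds in $L^1(\R^d)$. Taking Fourier
transforms proves (ii), because $b^{-2}L^d=L^{d+4}/t^2$.

\step{Step 4: Proof of (iii).}
By Lemma \ref{lem:limit}, $F$ is bounded below on $B(0,N)$. Hence
$\Lambda_t(k)\sim b^{-2}L^dF(Lk)$ uniformly for $|k|\le N/L$. Fix $\theta>0$. For
$|k|\le\theta/L$ we have $|\widehat\mu_t(k)-1|\le C\theta$. For
$\theta/L\le|k|\le N/L$ we have
$S_0(k)\le C_{\theta,N}L^{d-\alpha}=o(b^{-2}L^d)$, so the factor
$|\widehat\mu_t|^2$ plays no role. Letting $\theta\to0$ completes the proof.
\end{proof}

We now specialize to power laws. Below, $u\ll u'$ means that $u/u'\to0$.

\begin{corollary}\label{cor:three}
Let $S_0(k)=|k|^{\alpha-d}\vartheta(k)$, where $\alpha>\max(0,\frac d2-2)$ and
$\vartheta$ is an even nonnegative Schwartz function with $\vartheta(0)>0$.

\noindent\emph{(i)} Suppose that $\alpha<d$. For every $t>0$ we have
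$S_t(k)\sim S_0(k)$ as $k\to0$. The wavenumber
\[
k_s=\Big(\frac{\vartheta(0)\,t^2}{F(0)\,L^{d+4}}\Big)^{1/(d-\alpha)}
\]
satisfies $k_s\ll1/L$. There is a function $N(t)\to\infty$ such that, as
$t\to\infty$,
\[
|k|^2S_t(k)\sim
\begin{cases}
\vartheta(0)\,|k|^{\alpha+2-d}, & 0<|k|\ll k_s,\\[2pt]
F(0)\,L^{d+4}\,t^{-2}\,|k|^2, & k_s\ll|k|\ll1/L,\\[2pt]
c_d\,L\,t^{-2}\,|k|^{-d-1}, & 1/L\ll|k|\le N(t)/L .
\end{cases}
\]

\noindent\emph{(ii)} Suppose that $\alpha\ge d$. For every $t>0$, the difference
$S_t(k)-S_0(k)$ has a strictly positive limit as $k\to0$. At large times the
first range is absent: the second formula holds for all $0<|k|\ll1/L$, and the
third is unchanged.
\end{corollary}

\begin{proof}
A dyadic decomposition of $S_0$ gives
$|\nabla^mK(x)|\le C_m|x|^{-\alpha-m}$, so \eqref{H} and \eqref{P} hold. The
statements at fixed time follow from Theorem \ref{thm:spectrum} (i). The two
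terms in \eqref{main} balance at $|k|=k_s$, and
$(Lk_s)^{d-\alpha}=Cb^2L^{-\alpha}\to0$. By a diagonal argument, \eqref{main}
remains valid when $N=N(t)$ grows slowly enough. It remains to insert the
behavior of $F$ at $0$ and at infinity, given by Lemma \ref{lem:limit}.
\end{proof}

\begin{remark}
For $d=1$ and $n=\alpha+1\in(1,2)$ we find
\[
k_s=\Big(\frac{\vartheta(0)}{F(0)}\Big)^{\frac1{2-n}}\,
t^{-\frac1{2(2-n)}}\,(\log t)^{\frac5{4(2-n)}},\qquad c_1=2\pi^{-3/2}.
\]
These are the values predicted in \cite{GSAFT,NGAS}, where $F(0)\approx1.08$ is
also computed.
\end{remark}

\subsection{The shock range}

Corollary \ref{cor:three} gives the spectral density pointwise only up to
$N(t)/L$. In physical space the third range is a linear law for the structure
function, and this law holds on all scales below $L$.

\begin{theorem}\label{thm:shocks}
Assume \eqref{H} and \eqref{K}, and let $e$ be a unit vector. As $t\to\infty$ and
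$r/L\to0$ in any manner, with $r>0$,
\[
\E\big(e\cdot(v(t,re)-v(t,0))\big)^2\sim\frac4{\sqrt\pi}\,\frac{Lr}{t^2}.
\]
\end{theorem}

\begin{proof}
\step{Step 1: Upper bound.}
The process $Z_t(s)=s-e\cdot V_t(se)$ is the component along $e$ of the maximizer
at $se$. We take its right-continuous version. It is nondecreasing, with
stationary increments of mean slope $1$. Put
\[
D_t(\theta)=\E\big(Z_t(\theta)-Z_t(0)\big)^2
=\theta^2+\E\big(e\cdot(V_t(\theta e)-V_t(0))\big)^2 .
\]
We must show that $D_t(\theta)/\theta\to4/\sqrt\pi$ as $t\to\infty$ and
$\theta\to0$. Averaging over translations gives
\[
\frac{D_t(\theta)}\theta=\E\int_{[0,1)}\int_\R
\Big(1-\frac{|s-s'|}\theta\Big)_+dZ_t(s')\,dZ_t(s).
\]
As $\theta\downarrow0$, this quantity decreases to $\mathcal J_t$, the expected
sum of the squared jumps of $Z_t$ in $[0,1)$.

Define $Z$, $D$ and $\mathcal J$ in the same way from $V$. Since
$D(\theta)=\theta^2+2+2R''(\theta)$, relation \eqref{Rprime} gives
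$\mathcal J=4/\sqrt\pi$. By Theorem \ref{thm:kida},
$D_t(\theta_0)\to D(\theta_0)$ for each $\theta_0>0$. Monotonicity in $\theta$
now gives the upper bound.

\step{Step 2: Lower bound.}
It suffices to prove that $\liminf\mathcal J_t\ge\mathcal J$ along any sequence
$t\to\infty$. By Proposition \ref{prop:conv} and Skorokhod's representation, we
may assume that $\cm_t(f)-A_t\to\cm(f)$ almost surely, for all paraboloids $f$
with rational parameters. By convexity, $\Psi_t-A_t\to\Psi$ locally uniformly,
and the maximizers are locally bounded.

Let $x_t\to x$, and let $y_t$ be a maximizer for $\Psi_t(x_t)$ with $y_t\to y$.
For each such $f$,
\[
\Psi(x)+|x-y|^2/2=\lim\big(b\,\xi(Ly_t)-A_t\big)\le\cm(f)+f(y).
\]
The infimum of the right side over $f$ is $g_i$ if $y=z_i$ for some $i$, and
$-\infty$ otherwise. Hence $y$ is a Poisson point which attains the maximum
defining $\Psi(x)$.

Almost surely $Z$ has finitely many jumps in $[0,1)$, none of them at $0$, and
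exactly two Poisson points tie at each jump. On a small interval around a jump,
all values of $Z_t$ are therefore within $o(1)$ of one of the two values of $Z$.
At the two endpoints they are close to different values. So $Z_t$ has a jump
there whose size converges to that of the jump of $Z$. Fatou's lemma gives
$\liminf\mathcal J_t\ge\mathcal J$.
\end{proof}

\end{document}
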